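\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Rc}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Ricci curvature and volume doubling on graphs without ellipticity}
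\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we study the Bakry--\'Emery condition $\CD(0,D)$ on weighted graphs with no lower bound on the transition rates. For every normalized graph, we prove the volume doubling property and the Poincar\'e inequality in the resistance metric at all scales well above the jump size, with constants depending only on $D$. For graphs of bounded degree on which neighbors have comparable measure, we obtain both properties at all scales, for arbitrary edge weights and possibly unbounded Laplacians. This applies to all physical graphs of bounded degree, and it yields two-sided heat kernel estimates and Harnack inequalities. Finally, we construct normalized graphs of degree at most five which satisfy $\CD(0,D)$ and have arbitrarily fast volume growth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

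A complete Riemannian manifold with non-negative Ricci curvature satisfies the volume doubling property and the Poincar\'e inequality. Together, these are equivalent to Gaussian heat kernel estimates and to the parabolic Harnack inequality. Delmotte \cite{Del} established this equivalence for graphs under an ellipticity condition. The step from curvature to doubling is harder to transfer, since graph Laplacians have no chain rule. It was carried out under non-linear curvature conditions in \cite{HLLY,Zha}.

Hua and M\"unch \cite{HM} asked whether the linear condition $\CD(0,D)$ of Bakry and \'Emery \cite{BE} suffices. They proved doubling and the Poincar\'e inequality for normalized birth-death processes \cite[Corollary~1.11, Theorem~1.13]{HM}. Their constants depend only on $D$, and they do not need to assume ellipticity.

There has been much progress since then. Doubling under $\CD(0,D)$ was proved by M\"unch \cite{Mun} for finite graphs and by Pajot and Russ \cite{PR} for infinite graphs. Under $\CD(0,\infty)$, it was proved by Blachar, Pajot and Salez \cite{BPS} for edge-regular graphs. Guo, Huang and Huang \cite{GHH} obtained doubling and the Poincar\'e inequality for all unweighted $\CD(0,\infty)$ graphs of bounded degree. Ding, Liu and Zhou \cite{DLZ} extended this to Markov chains whose measure is bounded above and below. All these general results assume that the Laplacian is bounded and that the non-zero transition rates are at least some $\alpha>0$. Their constants depend on $\alpha$.

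In this paper, we determine what $\CD(0,D)$ implies without ellipticity. Taken literally, the question of Hua and M\"unch has a negative answer. However, if balls are taken in the metric defined by $\Gamma$, then doubling can only fail at scales up to a multiple of the length of the longest edge. Above these scales it holds with a constant depending only on the dimension, as for birth-death processes. We also show that it holds at all scales under two local assumptions which do not involve the edge weights at all.

\subsection{Setup and notation}

Let $G=(V,w,m)$ be a connected, locally finite, simple graph with at least two vertices, symmetric edge weights $w$ and vertex measure $m>0$. We write $x\sim y$ if $w(x,y)>0$. The transition rates are $q(x,y):=w(x,y)/m(x)$, and $\Deg(x):=\sum_yq(x,y)$. The graph is \emph{normalized} if $\Deg\equiv1$ and \emph{physical} if $m\equiv 1$. The \emph{degree} of a vertex is the number of its neighbors. With $\nabla_{xy}f:=f(y)-f(x)$, we set
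\[
\Delta f(x):=\sum_yq(x,y)\nabla_{xy}f,\qquad
\Gamma(f,g)(x):=\frac12\sum_yq(x,y)\nabla_{xy}f\,\nabla_{xy}g,
\]
$\Gamma f:=\Gamma(f,f)$ and $\Gamma_2f:=\frac12\Delta\Gamma f-\Gamma(f,\Delta f)$. The condition $\CD(0,D)$ means that $\Gamma_2f\ge\frac1D(\Delta f)^2$ for all $f$. It becomes weaker as $D$ grows, and we always take $1\le D<\infty$.

We write $\Lip(f):=\|2\Gamma f\|_\infty^{1/2}$. The \emph{resistance metric} (see \cite{Dav,LMP}) and the \emph{jump size} are
\[
\rho(x,y):=\sup\{f(y)-f(x):\Lip(f)\le1\},\qquad s:=\sup_{x\sim y}\rho(x,y)\in(0,\infty].
\]
All balls $B_R(x):=\{y:\rho(x,y)\le R\}$ refer to $\rho$, and $\vol(x,R):=m(B_R(x))$. Small balls are singletons, and $q(x,y)\rho(x,y)^2\le1$ for $x\sim y$.

If all degrees are at most $N$, then $\rho$ can be read off from the weights. Let $\sigma$ be the path metric in which the edge $\{x,y\}$ has length $\sqrt{(m(x)\wedge m(y))/w(x,y)}$. Since $\Lip(\sigma(x,\cdot))\le\sqrt N$, we have
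\begin{equation}\label{eq:sigma}
\rho\le\sigma\le\sqrt N\rho .
\end{equation}
On a normalized graph with $q(x,y)\ge\alpha$ for $x\sim y$, the combinatorial distance $d$ satisfies $d\le\rho\le d/\sqrt\alpha$.

\begin{defn}
We say that $P(\lambda)$ holds at radius $R$ if, for all $o\in V$ and all functions $f$,
\[
\sum_{x\in B_R(o)}m(x)(f(x)-f_B)^2\le2^{14}R^2\sum_{x,y\in B_{\lambda R}(o)}w(x,y)(\nabla_{xy}f)^2,
\]
where $f_B$ is the mean of $f$ over $B_R(o)$ with respect to $m$.
\end{defn}

We denote the minimal heat semigroup by $P_t$ and its kernel with respect to $m$ by $p_t(x,y)$.

\subsection{Main results}

Our first theorem needs no assumption on the degree or on the vertex measure.

\begin{theorem}\label{thm:A}
Let $G$ satisfy $\CD(0,D)$ and have finite jump size $s$. Suppose that $G$ is normalized or, more generally, that $\Deg$ is bounded. Then there is $R_0$, depending only on $D$, such that for all $x\in V$ and $R\ge R_0s$,
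\[
\vol(x,2R)\le e^{CD}\vol(x,R),
\]
where $C$ is an absolute constant. Moreover, $P(513\sqrt D)$ holds at all radii $R\ge R_0s$.
\end{theorem}

The exponential dependence on $D$ is forced by the lattices. Some restriction on $R$ is necessary, since all complete graphs satisfy $\CD(0,4)$. The next theorem removes this restriction, and also the boundedness of the Laplacian.

\begin{theorem}\label{thm:B}
Let $G$ satisfy $\CD(0,D)$. Suppose that all degrees are at most $N$ and that
\begin{equation}\label{eq:M}
m(x)\le M\,m(y)\quad\text{whenever }x\sim y .
\end{equation}
Suppose also that all balls are finite or that $\inf m>0$. Then all balls are finite, and for all $x\in V$ and $R>0$,
\[
\vol(x,2R)\le(2DNM)^{CDN}\vol(x,R),
\]
where $C$ is an absolute constant. Moreover, $P(129\sqrt{DN})$ holds at all radii.
\end{theorem}

The edge weights in Theorem~\ref{thm:B} are arbitrary. They may be unbounded, and they may have different orders of magnitude at the same vertex. Normalized elliptic graphs satisfy the assumptions with $N=M=1/\alpha$. By \cite[Corollary~1.14]{HM}, this includes the birth-death processes treated there, although our constants are worse than theirs.

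Since Delmotte's theorem does not apply in this generality, we prove the heat kernel estimates directly.

\begin{theorem}\label{thm:C}
Under the assumptions of Theorem~\ref{thm:B}, the following hold with positive constants depending only on $D,N,M$.
\begin{enumerate}[(i)]
\item For all $t>0$, we have $p_t(x,y)\le C/\sqrt{\vol(x,\sqrt t)\vol(y,\sqrt t)}$. If $\rho(x,y)\le\sqrt t/12$, then $p_t(x,y)\ge c/\vol(x,\sqrt t)$.
\item For every $\beta\in(0,1)$ there are $A_\beta,C_\beta$ such that
$P_tf(x)\le C_\beta\,(P_{A_\beta t}f(y))^\beta$
whenever $0\le f\le1$, $t>0$ and $\rho(x,y)\le\sqrt t$.
\item Suppose that $\rho(z,z')\le\eps R$ for every edge meeting $B_{\lambda R}(o)$. Let $g\ge0$ be continuous on $[0,1300R^2]\times V$ and solve $\partial_tg=\Delta g$ on $B_{\lambda R}(o)$. Then
\[
\sup_{[R^2,2R^2]\times B_R(o)}g\ \le\ C\inf_{[1200R^2,1300R^2]\times B_R(o)}g .
\]
\item If $s<\infty$ and $t\ge Cs(s+\rho(x,y))$, then
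\[
\frac{c}{\vol(x,\sqrt t)}e^{-C\rho(x,y)^2/t}\le p_t(x,y)\le\frac{C}{\vol(x,\sqrt t)}e^{-c\rho(x,y)^2/t}.
\]
\end{enumerate}
\end{theorem}

For physical graphs, only the degree bound remains. The following corollary is immediate from \eqref{eq:sigma}, the two theorems above, and integration of $p_t(o,o)$ over time.

\begin{corollary}
Every physical graph of degree at most $N$ satisfying $\CD(0,D)$ is complete in the path metric with edge lengths $w^{-1/2}$. It satisfies volume doubling, the Poincar\'e inequality and (i)--(iv), with constants depending only on $D$ and $N$. It is recurrent if and only if $\int_1^\infty r\,dr/\vol(o,r)=\infty$.
\end{corollary}

Neither the assumption $s<\infty$ in Theorem~\ref{thm:A} nor \eqref{eq:M} in Theorem~\ref{thm:B} can be omitted.

\begin{theorem}\label{thm:D}
For every $D>5$, there are normalized graphs of degree at most five satisfying $\CD(0,D)$ whose combinatorial balls grow faster than any prescribed function of the radius. They are not doubling in any metric with finite balls. For every $D>4$, there are birth-death processes with bounded $\Deg$ satisfying $\CD(0,D)$ with the same two properties.
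\end{theorem}

Two questions are left open. Our proofs need $D<\infty$, so they do not contain the results of \cite{GHH,DLZ}, and we do not know whether the corollary holds for $D=\infty$. We also do not know whether one can take $\beta=1$ in Theorem~\ref{thm:C}(ii).

The paper is organized as follows. In Section~\ref{s:pre}, we reduce doubling and the Poincar\'e inequality to an exit time estimate and a bound on the large jumps of a logarithm. In Section~\ref{s:nor}, we prove Theorem~\ref{thm:A} by an induction from large to small scales. In Section~\ref{s:deg}, we control the large jumps on graphs of bounded degree and prove Theorems~\ref{thm:B} and~\ref{thm:C}. Section~\ref{s:ex} contains the examples.

\section{Preliminaries}\label{s:pre}

Throughout this section, $G$ satisfies $\CD(0,D)$, and $\Delta$ is essentially self-adjoint in $\ell^2(m)$ on the space $C_c$ of finitely supported functions. The latter holds in each of the following cases:
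\begin{itemize}
\item $\Deg$ is bounded;
\item $\inf m>0$, by \cite[Theorem~6]{KL};
\item the graph is complete in an intrinsic path metric, by \cite[Theorem~2]{HKMW}.
\end{itemize}
Since $\sigma/\sqrt N$ is an intrinsic path metric, the settings of Theorems~\ref{thm:A} and~\ref{thm:B} are covered.

We write $\la f,g\ra:=\sum fg\,m$ and $\Ec(f,g):=\la\Gamma(f,g),1\ra$. The form domain $\Fc$ is the closure of $C_c$. Let $X_t$ be the minimal Markov chain. For a finite set $\Omega$, let $\tau_\Omega$ be the exit time, and let $P^\Omega_t$ and $p_t^\Omega$ be the semigroup and the kernel killed at $\tau_\Omega$.

\subsection{Gradient estimates}

The next lemma is known for bounded Laplacians \cite{LL}, and under further assumptions on the measure in \cite{HL,GL,KM}. We include a proof which covers our setting.

\begin{lemma}\label{lem:grad}
For $t>0$, we have
\begin{align}
\Gamma P_tf+\frac{2t}D(\Delta P_tf)^2&\le P_t\Gamma f&&\text{for }f\in\Fc,\label{eq:grad}\\
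2t\,\Gamma P_tf&\le P_t(f^2)&&\text{for bounded }f.\label{eq:rev}
\end{align}
\end{lemma}

\begin{proof}
Summation by parts gives, for $h\in C_c$ and all $g,\varphi$,
\begin{equation}\label{eq:parts}
\la\varphi,\Gamma(g,h)\ra=-\la h,\varphi\Delta g+\Gamma(\varphi,g)\ra .
\end{equation}
Hence, for $g\in C_c$,
\[
\la\varphi,\Gamma_2g\ra=Q(\varphi,g):=\tfrac12\la\Delta\varphi,\Gamma g\ra+\la\varphi,(\Delta g)^2\ra+\la\Delta g,\Gamma(\varphi,g)\ra .
\]
In particular, $\la1,\Gamma_2g\ra=\|\Delta g\|_2^2$.

Let $\varphi\ge0$ and $\Delta\varphi$ be bounded. We apply the identity to $\varphi^2$. Using $\frac12\Delta\varphi^2=\Gamma\varphi+\varphi\Delta\varphi$ and $\Gamma_2g\ge0$, we get
\[
\la\Gamma\varphi,\Gamma g\ra\le\|\varphi\|_\infty^2\|\Delta g\|_2^2+\|\varphi\Delta\varphi\|_\infty\Ec(g,g)+2\|\varphi\|_\infty\|\Delta g\|_2\la\Gamma\varphi,\Gamma g\ra^{1/2}.
\]
Thus, $g\mapsto\Gamma(\varphi,g)$ is bounded from the graph norm of $\Delta$ to $\ell^2(m)$. By essential self-adjointness, the inequality $Q(\varphi,g)\ge\frac1D\la\varphi,(\Delta g)^2\ra$ extends to all $g$ in the domain of $\Delta$. For such $g$, \eqref{eq:parts} extends to all $h\in\Fc$.

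Fix $x$, and set $\varphi_u:=p_u(x,\cdot)$ and $g_u:=P_{t-u}f$. Since $\varphi_0\in C_c$, the curve $\varphi_u$ is $C^1$ in $\ell^\infty$ with derivative $\Delta\varphi_u$. The function $\Phi(u):=\la\varphi_u,\Gamma g_u\ra$ is continuous on $[0,t]$, and for $0<u<t$,
\[
\Phi'(u)=2Q(\varphi_u,g_u)\ge\frac2DP_u\big((\Delta g_u)^2\big)(x)\ge\frac2D(\Delta P_tf(x))^2 .
\]
This gives \eqref{eq:grad}. For $f\in C_c$, the derivative of $\la\varphi_u,g_u^2\ra$ is
\[
2\Ec(\varphi_ug_u,g_u)-\Ec(\varphi_u,g_u^2)=2\Phi(u)\ge2\Phi(0).
\]
This gives \eqref{eq:rev} on $C_c$, and for bounded $f$ by dominated convergence.
\end{proof}

As in \cite{LMP}, we integrate the bound on $\Delta P_tf$ in \eqref{eq:grad} and obtain
\begin{equation}\label{eq:disp}
\|P_tf-f\|_\infty\le\sqrt{Dt}\,\Lip(f)\qquad\text{for }f\in C_c .
\end{equation}
If $\Deg$ is bounded, then \eqref{eq:grad} and \eqref{eq:disp} extend to bounded $f$ by dominated convergence.

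\subsection{Exit times and the Poincar\'e inequality}

\begin{defn}
Let $\kappa\ge1$. We say that $E(R,\kappa)$ holds at $x$ if $B_R(x)$ is finite and
\[
\PP_x(\tau_{B_R(x)}\le t)\le\kappa\sqrt t/R\qquad\text{for all }t>0.
\]
If no vertex is specified, we require this at all vertices.
\end{defn}

\begin{lemma}\label{lem:exit}
Let $B_R(x)$ be finite. Suppose that $0\le\psi\le1$ vanishes outside $B_R(x)$, that $\psi(x)=1$, and that $\Lip(\psi)\le a/R$ with $a\ge1$. Then $E(R,2a\sqrt D)$ holds at $x$.
\end{lemma}

\begin{proof}
Let $\eps:=a\sqrt{Dt}/R$. By \eqref{eq:disp}, we have $P_u\psi\le\eps$ outside the ball for $u\le t$. The strong Markov property gives $1-\eps\le P_t\psi(x)\le\PP_x(\tau_{B_R(x)}>t)+\eps$.
\end{proof}

The idea of deriving the Poincar\'e inequality from overlapping heat kernels and exit times is taken from \cite{GHH}. We combine it with Maz'ya's truncation method \cite{Maz}, which gives an absolute constant.

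\begin{lemma}\label{lem:overlap}
Let $\Omega:=B_{\lambda R}(o)$ be finite and suppose that $E((\lambda-1)R,\kappa)$ holds. Let $8R\le\sqrt t\le(\lambda-1)R/(8\kappa)$. Then for $x,y\in B_R(o)$ and $0\le f\le1$,
\[
P_t^\Omega1(x)\ge\tfrac78,\qquad P_t^\Omega f(x)-P_t^\Omega f(y)\le\tfrac38 .
\]
\end{lemma}

\begin{proof}
From either point, the chain leaves $\Omega$ by time $t$ with probability at most $1/8$. By \eqref{eq:rev}, we have $|P_tf(x)-P_tf(y)|\le2R/\sqrt t\le1/4$.
\end{proof}

\begin{proposition}\label{prop:PI}
If all balls are finite and $E(64\kappa R,\kappa)$ holds, then $P(1+64\kappa)$ holds at radius $R$.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:overlap} with $\lambda=1+64\kappa$ and $t=64R^2$. Write $B:=B_R(o)$ and $\Ec_\Omega(f):=\frac12\sum_{x,y\in\Omega}w(x,y)(\nabla_{xy}f)^2$. For $0\le f\le1$, set
\[
e(x):=\sum_{z}p_t^\Omega(x,z)|\nabla_{xz}f|\,m(z).
\]
If $x,y\in B$ satisfy $f(x)=1$ and $f(y)=0$, then $e(x)+e(y)\ge\frac78-\frac38=\frac12$. So $e\ge1/4$ on at least one of the sets $B\cap\{f=1\}$ and $B\cap\{f=0\}$.

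The kernel $p_t^\Omega$ is dominated by the heat kernel of the graph induced on $\Omega$, whose semigroup we call $\widetilde P_t$. Hence
\[
\sum_\Omega e^2m\le2\la f,f-\widetilde P_tf\ra\le2t\,\Ec_\Omega(f),
\]
and therefore
\[
m(B\cap\{f=1\})\wedge m(B\cap\{f=0\})\le32t\,\Ec_\Omega(f).
\]
Now let $f$ be arbitrary with median zero on $B$. We apply this inequality to $f_k:=(2^{-k}f-1)_+\wedge1$ for $k\in\mathbb Z$. Since $\sum_k2^k|\nabla f_k|=|\nabla f_+|$, we get
\[
\sum_Bf_+^2m\le\sum_k4^{k+2}m(B\cap\{f\ge2^{k+1}\})\le512t\sum_k\Ec_\Omega(2^kf_k)\le512t\,\Ec_\Omega(f_+).
\]
Adding the same estimate for $f_-$ finishes the proof.
\end{proof}

\subsection{Propagation of positivity}

We will use the symmetric sub-Markov operators
\[
\Rc_t:=\int_0^\infty e^{-u}P_{ut}\,du,\qquad K_t:=\Rc_t^2=\int_0^\infty ue^{-u}P_{ut}\,du .
\]
If $E(R,\kappa)$ holds at $x$, then
\begin{equation}\label{eq:tight}
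K_t1_{B_R(x)}(x)\ge1-\kappa\sqrt{2t}/R .
\end{equation}

\begin{defn}
We say that $\Pi_t(A,\eta,\delta)$ holds if, for all $f\in C_c$ with $0\le f\le1$ and all $x,y$ with $\rho(x,y)\le A\sqrt t$, the inequality $K_tf(x)\ge\eta$ implies $K_tf(y)>\delta$.
\end{defn}

\begin{lemma}\label{lem:VD}
Suppose that $E(R,\kappa)$ holds at $x$ and that $\Pi_t(6\kappa,\frac12,\delta)$ holds for $t=R^2/(8\kappa^2)$. Then $\vol(x,2R)\le\delta^{-1}\vol(x,R)$.
\end{lemma}

\begin{proof}
By \eqref{eq:tight}, we have $K_t1_{B_R(x)}>\delta$ on $B_{2R}(x)$. Moreover, $\la K_t1_{B_R(x)},1\ra\le\vol(x,R)$ by symmetry.
\end{proof}

To prove $\Pi_t$, we use an elliptic variant of the argument behind Wang's log-Harnack inequality \cite{Wan}, which was proved for elliptic chains in \cite{DLZ}. Replacing $w$ by $tw$ divides $\rho$ by $\sqrt t$, so it suffices to consider $t=1$. We write $\Rc:=\Rc_1$. Given $f$ as above and $\Lambda,b\ge1$, we set
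\begin{equation}\label{eq:v}
\delta:=\frac1{e^\Lambda-1},\qquad g:=\Rc f,\qquad v:=\log\Big(1+\frac g\delta\Big).
\end{equation}
Then $v\in\Fc$ and $0\le v\le\Lambda$. By \eqref{eq:rev}, we have $\Lip(g)\le\int_0^\infty e^{-u}u^{-1/2}du<2$. We call a directed edge $(z,z')$ \emph{steep} if $\nabla_{zz'}v<-b$, and we write
\[
W(z):=\sum_{z':\,(z,z')\text{ steep}}q(z,z').
\]

\begin{lemma}\label{lem:log}
If $K_1f(x)\ge\eta$ and $K_1f(y)\le\delta$, then
\[
\eta\Lambda-1\le\rho(x,y)\Big((2+b)(\Lambda+1)+\Lambda^2\|\Rc W\|_\infty\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\Psi(a):=e^a-1-a$ and $S(z):=\sum_{z'}q(z,z')\Psi(\nabla_{zz'}v)$. Since $\Delta g=g-f\le g$, we have
\[
S+\Delta v=\frac{\Delta g}{g+\delta}\le1 .
\]
Hence $(1-\Delta)(v+1)\ge S$. As $\Rc S$ is the smallest non-negative supersolution of this equation, $\Rc S\le\Lambda+1$.

For $a\ge-b$, we have $a^2\le(2+b)\Psi(a)$. For $a<0$ this follows from $e^{a}\ge(2+a)/(2-a)$, and for $a\ge0$ it is clear. Thus $2\Gamma v\le(2+b)S+\Lambda^2W$. By \eqref{eq:grad} and convexity, $\Gamma\Rc v\le\Rc\Gamma v$. So $\Lip(\Rc v)$ is at most the square root in the statement.

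Finally, concavity of $a\mapsto\log(1+a/\delta)$ gives $\Rc v(x)\ge\Lambda\Rc g(x)\ge\eta\Lambda$ and $\Rc v(y)\le\log(1+\Rc g(y)/\delta)\le1$.
\end{proof}

\begin{corollary}\label{cor:small}
Let $A\ge1$ and $0<\eta\le1$, and put $\delta:=1/(e^{6A^2/\eta^2}-1)$. Then $\Pi_t(A,\eta,\delta)$ holds whenever $\sqrt t\ge2s/\delta$.
\end{corollary}

\begin{proof}
Let $t=1$, $b=1$ and $\Lambda=6A^2/\eta^2$. On every edge, $|\nabla v|\le|\nabla g|/\delta\le2s/\delta\le1$, so $W=0$. The claim follows from Lemma~\ref{lem:log}, because $\eta\Lambda-1>A\sqrt{3(\Lambda+1)}$.
\end{proof}

\section{Normalized graphs}\label{s:nor}

In this section, $G$ is as in Theorem~\ref{thm:A}. After rescaling $w$, we may assume $\Deg\le1$. Then $d\le\rho\le sd$, so all balls are finite.

The difficulty is that $\Lip(\rho(x,\cdot))$ is not controlled by $D$ a priori, so the distance function is not a good cutoff function. We construct cutoff functions from coverings, and coverings from the exit time estimate at the next larger scale.

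\begin{lemma}\label{lem:soft}
Let $R\ge s$. Suppose that $B_{2R}(x)$ is covered by $k\le e^{R/(4s)}$ sets of diameter at most $R/4$. Then $E(R,8\sqrt D)$ holds at $x$.
\end{lemma}

\begin{proof}
Let $Z:=B_{2R}(x)\setminus B_R(x)$. If $Z$ is empty, then $B_R(x)=V$ and there is nothing to prove. Otherwise, we discard the sets which miss $Z$ and pick a point $z_i\in Z$ in each remaining set. Choose $f_i$ with $\Lip(f_i)\le1$, $f_i(x)=0$ and $f_i(z_i)\ge R$. Define
\[
F:=s\log\Big(\frac1k\sum_{i=1}^ke^{f_i/s}\Big).
\]
Then $F(x)=0$, and on $Z$ we have $F\ge\frac34R-s\log k\ge R/2$.

Let $z\sim z'$, and let $\pi_i$ be the probability weights proportional to $e^{f_i(z)/s}$. With $a_i:=\nabla_{zz'}f_i/s\in[-1,1]$, we have $\nabla_{zz'}F=s\log\sum\pi_ie^{a_i}$. This lies between $s\sum\pi_ia_i$ and $2s\sum\pi_i|a_i|$. Hence $(\nabla_{zz'}F)^2\le4\sum\pi_i(\nabla_{zz'}f_i)^2$, and so $\Lip(F)\le2$.

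Set $\psi:=(1-2F/R)_+\wedge1$ on $B_R(x)$ and $\psi:=0$ elsewhere. The formula for $\psi$ is also valid on $Z$, which contains all outer neighbors of $B_R(x)$. Thus $\Lip(\psi)\le4/R$, and Lemma~\ref{lem:exit} applies.
\end{proof}

The next proof is a quantitative form of the Dunford--Pettis principle that the square of a weakly compact operator on $L^1$ is compact.

\begin{lemma}\label{lem:descent}
For every $\kappa\ge1$, there is $R_1=R_1(\kappa,D)$ such that $E(R,\kappa)$ implies $E(R/2,8\sqrt D)$ whenever $R\ge R_1s$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:soft}, it suffices to cover each ball $B_R(o)$ by $k(\kappa,D)$ sets of diameter at most $R/8$. Put
\[
\eta:=\frac1{100},\qquad\eps:=\frac\eta{2\kappa}\wedge\frac1{40\sqrt D},\qquad t:=\eps^2R^2,\qquad\Omega:=B_{3R}(o).
\]
We write $K(y,U):=K_t1_U(y)$. By \eqref{eq:tight}, $K(y,B_R(y))\ge1-\eta$ for all $y$. By Corollary~\ref{cor:small}, $\Pi_t(6/\eps,\eta,\delta)$ holds with some $\delta=\delta(\kappa,D)$, provided that $R_1$ is large.

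For $y\in\Omega$, let
\[
U_y:=\Big\{z\in\Omega:K(y,z)>\frac{m(z)}{\delta\,m(\Omega)}\Big\}.
\]
Then $m(U_y)<\delta\,m(\Omega)$. We claim that $K(y,U_y)<\eta$. Otherwise, $K(\cdot,U_y)>\delta$ on $\Omega$, and symmetry gives $m(U_y)\ge\delta\,m(\Omega)$.

Let $\widetilde K$ be the restriction of $K$ to $\Omega\times\Omega$, with the entries $(y,z)$ for $z\in U_y$ replaced by zero. We have $\widetilde K(y,B_{2R}(o))\ge1-2\eta$ for $y\in B_R(o)$, and $\widetilde K(z,\Omega)\ge1-2\eta$ for $z\in B_{2R}(o)$. Since $\widetilde K^2\le K^2$, it follows that
\begin{equation}\label{eq:trunc}
\sum_z|K^2(y,z)-\widetilde K^2(y,z)|\le4\eta\qquad\text{for }y\in B_R(o).
\end{equation}

Let $\mu:=m/m(\Omega)$ on $\Omega$. The density of $\widetilde K$ with respect to $\mu$ is at most $1/\delta$. So the density of $\widetilde K^2(y,\cdot)$ is the image of a vector of norm at most $1/\delta$ under a fixed operator on $\ell^2(\mu)$ with Hilbert--Schmidt norm at most $1/\delta$. This operator has at most $16\delta^{-4}\eta^{-2}$ singular values above $\eta\delta/4$. Therefore, all these densities lie within $\eta/4$ of a ball of radius $\delta^{-2}$ in a subspace of that dimension. They can thus be covered by $k(\kappa,D)$ sets of diameter at most $\eta$ in $\ell^2(\mu)$, and hence in $\ell^1(\mu)$.

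By \eqref{eq:trunc}, this splits $B_R(o)$ into $k$ classes such that $\sum_z|K^2(y,z)-K^2(y',z)|\le9\eta$ for $y,y'$ in the same class. Take such $y,y'$ and a function $f$ with $\Lip(f)\le1$, $f(y')=0$ and $f(y)=a>0$. By truncation, we may assume $0\le f\le a$. By \eqref{eq:disp}, we have $|K_t^2f-f|\le2\sqrt{Dt}$. Hence $a\le4\sqrt{Dt}+9\eta a$, which gives $a\le5\sqrt D\eps R\le R/8$. So $\rho(y,y')\le R/8$, as desired.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Note that $s\ge1$. Lemma~\ref{lem:exit} with $\psi=(1-s\,d(x,\cdot)/R)_+$ gives $E(R,2s\sqrt D)$ for all $R$. By Lemma~\ref{lem:descent}, $E(R,8\sqrt D)$ holds for all $R$ above some threshold, which may depend on $s$ in an arbitrary way.

We now apply Lemma~\ref{lem:descent} repeatedly with $\kappa=8\sqrt D$, halving the radius each time. This yields $E(R,8\sqrt D)$ for all $R\ge R_1(8\sqrt D,D)\,s$. The Poincar\'e inequality follows from Proposition~\ref{prop:PI}. After increasing the threshold in terms of $D$, doubling follows from Lemma~\ref{lem:VD} and Corollary~\ref{cor:small} with $A=48\sqrt D$ and $\eta=1/2$.
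\end{proof}

\section{Graphs of bounded degree}\label{s:deg}

In this section, $G$ is as in Theorem~\ref{thm:B}. By \eqref{eq:sigma}, Lemma~\ref{lem:exit} applies to $\psi=(1-\sigma(x,\cdot)/R)_+$. Thus,
\begin{equation}\label{eq:exitN}
E(R,\kappa)\text{ holds at $x$ with }\kappa:=2\sqrt{DN}\text{ whenever $B_R(x)$ is finite.}
\end{equation}

\subsection{Volume doubling}

Now edges of any length may occur, so there may be steep edges. We show that the chain rarely crosses them. The reason is that, from the upper end of a steep edge, the chain must move down much faster than the rate of this edge.

\begin{proposition}\label{prop:steep}
There is an absolute constant $C$ such that, for all $A\ge1$ and $t>0$, the property $\Pi_t(A,\frac12,\delta)$ holds with some $\delta\ge(2AMN)^{-CA^2}$ independent of $t$.
\end{proposition}

\begin{proof}
Let $t=1$. We use the notation \eqref{eq:v} with
\[
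\Lambda:=C_1A^2\log(2AMN),\qquad\theta:=\frac1{N\Lambda^3},\qquad b:=3+\log\frac{4M\Lambda^2}\theta,
\]
where $C_1$ is a large absolute constant. For $j\ge0$, let $Z_j$ be the set of all $z$ having a steep edge $(z,z')$ with $2^j\theta\le q(z,z')<2^{j+1}\theta$.

On a steep edge, $g(z)-g(z')\ge\delta$. Since $\Lip(g)<2$, this gives $q(z,z')\le4/\delta^2\le4e^{2\Lambda}$. So at most $C\Lambda$ of the sets $Z_j$ are non-empty.

Fix $j$ and put $u:=2^{-j}$. We have $P_ug\le e^ug$, so Jensen's inequality gives $P_uv\le v+u$ everywhere. We claim that
\begin{equation}\label{eq:drop}
P_uv\le v-1\quad\text{on }Z_j .
\end{equation}
Let $z\in Z_j$ with steep edge $(z,z')$ as above. Set
\[
U:=\{v\ge v(z)-2\},\qquad\pi:=P_u1_U(z),\qquad\pi':=P_u1_U(z').
\]
As $e^v=1+g/\delta$, we have $P_ue^v(z')\le e^{1+v(z')}\le e^{1-b+v(z)}$. Markov's inequality gives $\pi'\le e^{3-b}=\theta/(4M\Lambda^2)$.

By \eqref{eq:M}, we have $u\,q(z',z)\ge\theta/M$. Applying \eqref{eq:rev} to $1_U$ at $z'$, we obtain
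\[
\frac\theta M(\pi-\pi')^2\le\pi',\qquad\text{and hence}\qquad\pi\le\pi'+\frac1{2\Lambda}\le\frac1\Lambda .
\]
Since $v(z)>b>2$, it follows that $P_uv(z)\le\Lambda\pi+v(z)-2\le v(z)-1$. This proves \eqref{eq:drop}.

Therefore, $1_{Z_j}\le v-P_uv+u$ everywhere. Moreover,
\[
\Rc(v-P_uv)=\int_0^\infty e^{-r}P_rv\,dr-e^u\int_u^\infty e^{-r}P_rv\,dr\le u\Lambda .
\]
So $\Rc1_{Z_j}\le2^{-j}(\Lambda+1)$. Since $W\le N\theta+\sum_jN2^{j+1}\theta\,1_{Z_j}$, we conclude that
\[
\|\Rc W\|_\infty\le CN\theta\Lambda^2=C/\Lambda .
\]
If $\Pi_1(A,\frac12,\delta)$ failed, then Lemma~\ref{lem:log} would give
\[
\Lambda/2-1\le CA\sqrt{\Lambda\log(MN\Lambda)}.
\]
This is false if $C_1$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $B_R(x)$ is finite, then \eqref{eq:exitN}, Proposition~\ref{prop:steep} and Lemma~\ref{lem:VD} give the doubling inequality at $x$ and $R$. If $\inf m>0$, this shows that $B_{2R}(x)$ is finite as well. Starting from a singleton, we see that all balls are finite. The Poincar\'e inequality follows from Proposition~\ref{prop:PI}.
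\end{proof}

\subsection{Heat kernel estimates and Harnack inequalities}

From now on, constants may depend on $D,N,M$. By doubling, there is $\nu\ge1$ such that
\begin{equation}\label{eq:nu}
\vol(x,R)\le C(R/r)^\nu\vol(y,r)\qquad\text{for }r\le R,\ y\in B_R(x).
\end{equation}

\begin{lemma}\label{lem:killed}
\begin{enumerate}[(a)]
\item For $A\ge128$, there are $\lambda_A,c_A>0$ such that $p_t(x,y)\ge p_t^\Omega(x,y)\ge c_A/\vol(o,R)$ whenever $\Omega\supset B_{\lambda_AR}(o)$, $x,y\in B_R(o)$ and $128R^2\le t\le AR^2$.
\item For $\Omega=B_R(o)$ and $t\le R^2$, we have $p_t^\Omega\le C(R/\sqrt t)^\nu/\vol(o,R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By domain monotonicity, we may take $\Omega=B_{\lambda_AR}(o)$, where $\lambda_A:=1+8\kappa\sqrt A$. By Lemma~\ref{lem:overlap}, the function $h:=p^\Omega_{t/2}(x,\cdot)\wedge p^\Omega_{t/2}(y,\cdot)$ has mass at least $\frac78-\frac38=\frac12$. Thus $p_t^\Omega(x,y)\ge\|h\|_2^2\ge1/(4m(\Omega))$, and \eqref{eq:nu} applies.

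(b) We use Nash's method. Let $r\le R$, and cover $\Omega$ by the $r$-balls around a maximal $r$-separated subset. Their dilates by a fixed factor have bounded overlap, by doubling. Summing the Poincar\'e inequalities and using \eqref{eq:nu}, we get for $f$ supported in $\Omega$,
\[
\|f\|_2^2\le Cr^2\Ec(f,f)+C(R/r)^\nu\|f\|_1^2/\vol(o,R).
\]
Take $f=p^\Omega_{t/2}(x,\cdot)$ and write $\phi(t):=p_t^\Omega(x,x)=\|f\|_2^2$. By the spectral theorem, $\Ec(f,f)\le\phi(t/2)/t$. Choosing $r=c\sqrt t$ with $c$ small gives
\[
t^{\nu/2}\phi(t)\le\tfrac12(t/2)^{\nu/2}\phi(t/2)+CR^\nu/\vol(o,R).
\]
Since $\phi\le1/m(x)$, we can take the supremum over $t\le R^2$ and absorb the first term. The off-diagonal bound follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
Let $H(\beta)$ be the following statement. For every $L\ge1$ there is $A$ such that, for every $A'\ge A$, there is $C$ with
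\[
P_tf(x)\le C(P_{t'}f(y))^\beta\qquad\text{whenever }0\le f\le1,\ \rho(x,y)\le L\sqrt t,\ At\le t'\le A't .
\]
The statement $H(0)$ is trivial. We show that $H(\beta)$ implies $H(\beta')$ with $\beta':=\beta+(1-\beta)/(\nu+1)$. The iterates tend to one, so this proves the claim.

Let $f\ne0$ and $x,y,t,t'$ be as above, where $A$ is large in terms of $L$ and $\beta$. Write $g_u:=P_uf$, $\gamma:=g_{t'}(y)\in(0,1]$, $\Omega:=B_{\sqrt t}(x)$ and $\tau:=\tau_\Omega$. For $0<\theta\le1/2$, we have
\[
g_t(x)=P^\Omega_{\theta t}g_{t-\theta t}(x)+\EE_x[g_{t-\tau}(X_\tau);\tau\le\theta t].
\]
By Lemma~\ref{lem:killed}(b), the first term is at most $C\theta^{-\nu/2}$ times the mean of $g_{t-\theta t}$ over $\Omega$. By Lemma~\ref{lem:killed}(a), this mean is at most $C\gamma$.

We claim that the second term is at most $C\sqrt\theta\,\gamma^\beta$. For $\beta=0$, this is \eqref{eq:exitN}, so let $\beta>0$. The event $X_\tau\in B_{2\sqrt t}(x)$ contributes at most $C\sqrt\theta\,\gamma^\beta$, by $H(\beta)$ and \eqref{eq:exitN}. The complementary event contributes at most
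\[
\theta N\sup\ t\,q(z,z')\,g_u(z'),
\]
where the supremum is over $u\in[t/2,t]$ and over all edges with $z\in\Omega$ and $z'\notin B_{2\sqrt t}(x)$.

Fix such an edge and such $u$, and write $q:=q(z,z')$. Then $tq<1$, because $\rho(z,z')>\sqrt t$. Let $B:=B_{2\kappa\sqrt t}(z')$ and $\pi:=P_t1_B(z)$. By \eqref{eq:exitN}, we have $P_t1_B(z')\ge1/2$. So \eqref{eq:rev} at $z$ gives $tq(\frac12-\pi)_+^2\le\pi$, and hence $\pi\ge tq/16$.

We now apply $H(\beta)$ twice. For a suitable fixed multiple $t_1$ of $t$, it gives
\[
g_{t_1}\ge c\,g_u(z')^{1/\beta}\ \text{ on }B,\qquad P_{t'-t_1}1_B(y)\ge c\,\pi^{1/\beta}.
\]
Thus $\gamma=P_{t'-t_1}g_{t_1}(y)\ge c\,(tq\,g_u(z'))^{1/\beta}$, which proves the claim.

Altogether, $g_t(x)\le C(\theta^{-\nu/2}\gamma+\theta^{1/2}\gamma^\beta)$. The choice $\theta=\frac12\gamma^{2(1-\beta)/(\nu+1)}$ gives $g_t(x)\le C\gamma^{\beta'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
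The lower bound is Lemma~\ref{lem:killed}(a) with $R=\sqrt t/12$. For the upper bound, write $V_0:=\vol(x,\sqrt t)$. For $k\ge0$, set
\[
U_k:=\{2^k<V_0\,p_t(x,\cdot)\le2^{k+1}\},\qquad\pi_k:=P_t1_{U_k}(x).
\]
By (ii) with $\beta=2/3$, we have $P_{A_\beta t}1_{U_k}\ge c\pi_k^{3/2}$ on $B_{\sqrt t}(x)$. Summing against $m$ gives
\[
c\pi_k^{3/2}V_0\le m(U_k)\le2^{-k}\pi_kV_0 .
\]
Hence $\pi_k\le C4^{-k}$, and $V_0\,p_{2t}(x,x)\le1+\sum_k2^{k+1}\pi_k\le C$. The claim follows from doubling and the Cauchy--Schwarz inequality.
\end{proof}

The remaining two parts follow by standard methods, namely balayage as in \cite{BH} and the iteration of exit times as in \cite{BB}.

\begin{proof}[Proof of Theorem~\ref{thm:C}(iii)]
Let $k:=\lceil\nu\rceil$, $\eps:=1/(4k)$ and $\lambda:=3\lambda_{200}$. Put $\Omega:=B_{\lambda R}(o)$ and $U:=B_{3R}(o)$.

To move farther than $R/2$, the killed chain has to leave $k$ successive balls of radius $\eps R$. By \eqref{eq:exitN}, this happens by time $t$ with probability at most $(\kappa\sqrt t/(\eps R))^k$. If $\rho(x,z)>R$, then every vertex has distance more than $R/2$ from $x$ or from $z$. Splitting the Chapman--Kolmogorov sum at time $t/2$ accordingly and using Lemma~\ref{lem:killed}(b), we obtain
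\begin{equation}\label{eq:off}
p_t^\Omega(x,z)\le C/\vol(o,R)\qquad\text{if }\rho(x,z)>R\text{ and }t\le2R^2 .
\end{equation}
For $t\in[R^2,2R^2]$, the same bound holds for all $x,z$ by Lemma~\ref{lem:killed}(b).

Let $h$ be equal to $g$ on $U$, vanish outside $\Omega$, and solve the heat equation on $\Omega\setminus U$ with zero initial values. The maximum principle gives $0\le h\le g$. On $\Omega$, we therefore have
\[
\mu(z):=(\partial_t-\Delta)h(z)=1_U(z)\sum_{z'\notin U}q(z,z')(g-h)(z')\ge0 ,
\]
and $\mu$ is supported in $U\setminus B_{2R}(o)$. On $U$, Duhamel's formula reads
\[
g_t=P_t^\Omega(g_01_U)+\int_0^tP^\Omega_{t-u}\mu_u\,du .
\]
At points of the earlier cylinder, all kernel values in this formula are at most $C/\vol(o,R)$, by \eqref{eq:off} and the sentence following it. At points of the later cylinder, the kernel values with $u\le2R^2$ are at least $c/\vol(o,R)$, by Lemma~\ref{lem:killed}(a) with radius $3R$. This finishes the proof.
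\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(iv)]
Write $\rho:=\rho(x,y)$. Let $r\ge s$ and $\gamma:=32\kappa^2/r^2$. By \eqref{eq:exitN}, the exit time $\tau$ from a ball of radius $r$ around the starting point satisfies $\EE e^{-\gamma\tau}\le\frac14+e^{-2}<\frac12$. Moving farther than $L$ takes more than $(L/r-1)/2$ successive exits. Choosing $r=s\vee(200\kappa^2t/L)$, we get
\[
\PP_x(\rho(x,X_{t/2})>L)\le2e^{\gamma t-L/(3r)}\le2\exp\big(-c\,(L^2/t\wedge L/s)\big).
\]
By (i) and \eqref{eq:nu},
\[
p_{t/2}(z,y)\le\frac{C(1+\rho(x,z)/\sqrt t)^{\nu/2}}{\sqrt{\vol(x,\sqrt t)\vol(y,\sqrt t)}} .
\]
We sum this against $p_{t/2}(x,z)m(z)$ over $\rho(x,z)\ge\rho/2$, using the tail bound and $t\ge s(s+\rho)$. The sum over $\rho(y,z)\ge\rho/2$ is treated symmetrically. This gives
\[
p_t(x,y)\le Ce^{-c\rho^2/t}\Big/\sqrt{\vol(x,\sqrt t)\vol(y,\sqrt t)}.
\]
One more application of \eqref{eq:nu} gives the upper bound.

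For the lower bound, let $k:=\lceil C_1(1+\rho^2/t)\rceil$ and $r:=\sqrt{t/k}/36$. By \eqref{eq:sigma}, a $\sigma$-geodesic from $y$ to $x$ has length at most $\sqrt N\rho$, and its edges have length at most $\sqrt Ns$. If $C_1$ and then the constant in the assumption on $t$ are large, we have $\sqrt N(\rho/k+s)\le r$. So there are $x_0=y,\dots,x_k=x$ with $\rho(x_i,x_{i+1})\le r$. By (i) and doubling, $p_{t/k}\ge c/\vol(x_{i+1},r)$ on $B_r(x_i)\times B_r(x_{i+1})$. Chaining yields $p_t(x,y)\ge c^k/\vol(x,\sqrt t)$.
\end{proof}

\section{Graphs with fast volume growth}\label{s:ex}

Our examples have geometric rates, like those in \cite[Section~5.2]{HM}, but here the rates decay. Fast growth under $\CD(0,\infty)$ was already known for antitrees \cite{CLMP}, which have unbounded degree.

If $f(x)=0$, then expanding the definition of $\Gamma_2$ gives
\begin{equation}\label{eq:G2}
\begin{split}
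4\Gamma_2f(x)={}&\sum_{y,z}q(x,y)q(y,z)(f(z)-2f(y))^2\\
&-\sum_yq(x,y)(\Deg(x)+\Deg(y))f(y)^2+2(\Delta f(x))^2 .
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $0<\gamma<1/4$. For $k\in\N_0$, set $a_k:=\gamma^{k+1}$. Let $b_0:=0$, and choose any $b_k\in(0,\gamma a_k]$ for $k\ge1$. Define $m_0:=1$ and $m_{k+1}:=m_ka_k/b_{k+1}$. The ratios $m_{k+1}/m_k$ can be any numbers not smaller than $\gamma^{-2}$. For fixed $k$, we abbreviate $a:=a_k$ and $a_\pm:=a_{k\pm1}$, and similarly for other sequences. For $k=0$, all terms containing $X$ or $\xi$ below are absent.

\emph{Birth-death processes.} Let $D>4$ and $\gamma:=(1-4/D)/4$. Consider $\N_0$ with measure $m_k$ and rates $q(k,k+1)=a_k$ and $q(k,k-1)=b_k$. Let $f(k)=0$, $X:=f(k-1)$ and $Y:=f(k+1)$. Dropping the terms with $z=k\pm2$ in \eqref{eq:G2}, we get
\[
4\Gamma_2f(k)\ge a(3b_+-a_+-a-b)Y^2+b(3a_--b_--a-b)X^2+2(aY+bX)^2 .
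\]
We have $2-4/D=1+4\gamma$ and
\[
(1+4\gamma)(aY+bX)^2\ge(1+2\gamma)a^2Y^2-\frac3{2\gamma}b^2X^2 .
\]
Since $a_+,b\le\gamma a$ and $a,b_-\le\gamma a_-$, it follows that
\[
4\Gamma_2f(k)-\frac4D(\Delta f(k))^2\ge ba_-\Big(3-\frac72\gamma-\gamma^2\Big)X^2\ge0 .
\]

\emph{Normalized graphs.} Let $V:=\N_0\times\{+,-\}$, $m(k,\pm):=m_k$ and $c_k:=1-a_k-b_k$. Join $(k,+)$ to $(k,-)$ with weight $m_kc_k$. Join each vertex of level $k$ to each vertex of level $k+1$ with weight $m_ka_k/2$. This graph is normalized and has degree at most five.

By symmetry, it suffices to consider $x=(k,+)$. Let $x':=(k,-)$, $f(x)=0$ and $T:=f(x')$. Write the values of $f$ on the levels $k-1$ and $k+1$ as $X\pm\xi$ and $Y\pm\zeta$. In the first sum of \eqref{eq:G2}, we keep three kinds of terms.
\begin{itemize}
\item The terms with $y=x'$ give $4c^2T^2+ca((Y-2T)^2+\zeta^2)+cb((X-2T)^2+\xi^2)$.
\item The terms with $y,z$ on the same level $k\pm1$ give $ac_+(Y^2+9\zeta^2)+bc_-(X^2+9\xi^2)$.
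\item The terms with $y$ on level $k-1$ and $z$ on level $k$ give at least $ba_-(2X-T/2)^2$, which is at least $ba_-(3X^2-T^2)$.
\end{itemize}
The rest of \eqref{eq:G2} equals
\[
-2\big(cT^2+a(Y^2+\zeta^2)+b(X^2+\xi^2)\big)+2(cT+aY+bX)^2 .
\]
The products $TX$ and $TY$ cancel, and the coefficients of $\xi^2$ and $\zeta^2$ are non-negative. Thus,
\[
\begin{split}
4\Gamma_2f(x)\ge{}&(6c^2-2c-ba_-)T^2+a(c+c_+-2)Y^2\\
&+b(c+c_--2+3a_-)X^2+2(aY+bX)^2 .
\end{split}
\]
Uniformly in $k$, we have $c=1-O(\gamma)$, $2-c-c_+=(1+O(\gamma))a$ and $2-c-c_-=(1+O(\gamma))a_-$. Moreover, $(aY+bX)^2\ge(1-\gamma)a^2Y^2-\gamma^{-1}b^2X^2$ and $b\le\gamma^2a_-$. For small $\gamma$, this yields
\[
4\Gamma_2f(x)\ge(4-O(\gamma))T^2+(1-O(\gamma))a^2Y^2+\gamma^{-2}b^2X^2 .
\]
By the Cauchy--Schwarz inequality,
\[
(\Delta f(x))^2=(cT+aY+bX)^2\le(5+O(\gamma))\Gamma_2f(x).
\]
So $\CD(0,D)$ holds for any given $D>5$ if $\gamma$ is small.

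\emph{Volume growth.} In both examples, we may let $m_k$ grow as fast as we like, with $m_{k+1}/m_k\to\infty$. Take any metric with finite balls and fix a center. Let $n(R)$ be the highest level meeting the ball of radius $R$. The measure of this ball lies between $m_{n(R)}$ and $4m_{n(R)}$. Since $n(R)\to\infty$, we have $n(2R)>n(R)$ for arbitrarily large $R$. Along these radii, the doubling ratio tends to infinity.
\end{proof}

\begin{rem}
The threshold $4$ is sharp for birth-death processes. Consider arbitrary rates $a_k,b_k$, and test $\CD(0,D)$ at $k$ with $f(j)=(j-k)_+$. By \eqref{eq:G2}, this gives $3b_{k+1}\ge(4/D-1)a_k$. For $D<4$, it follows by reflection that \eqref{eq:M} holds with $M=3D/(4-D)$. Thus, Theorems~\ref{thm:B} and~\ref{thm:C} apply to every birth-death process with finite balls which satisfies $\CD(0,D)$ for some $D<4$, whatever its vertex measure.
\end{rem}

\end{document}
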